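\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\cs}{\mathbin{\#}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\s}{\mathfrak{s}}

\title{Knot traces and the tau-invariant of braided satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Eldridge's formulas for the $\tau$ and $\varepsilon$ invariants of satellite knots with braided patterns.
The original proof reduces them to Hom's theorems on cables and on companions with $\varepsilon=0$, which come from bordered Floer homology.
We use neither theorem, and recover both.
The main step is to attach two 2-handles, one along a knot and one along its cable, in both orders.
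\end{abstract}

\maketitle

\section{Introduction}

The behavior of the Ozsv\'ath--Szab\'o invariant $\tau$~\cite{OS03b} under satellite operations is usually computed with bordered Floer homology. The model result is Hom's formula for cables~\cite{Hom14}, which is stated in terms of her invariant $\varepsilon\in\{-1,0,1\}$. Eldridge recently extended it to every \textit{braided} pattern, that is, to the closure $P_\beta\subset S^1\times D^2$ of any braid $\beta$ that closes to a knot. We give a simpler proof of this extension. Write $w(\beta)$ for the writhe of $\beta$ and $U$ for the unknot.

\begin{theorem}[{\cite[Theorem 1.1]{Eld26}}]
\label{thm:tau}
Let $\beta$ be a braid on $p$ strands that closes to a knot, and let $K\subset S^3$ be a knot. Then
\[
  \tau(P_\beta(K))=\begin{cases}
    p\tau(K)-\frac12(p-1)\varepsilon(K)+\frac12 w(\beta) & \text{if } \varepsilon(K)=\pm1,\\
    \tau(P_\beta(U)) & \text{if } \varepsilon(K)=0.
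  \end{cases}
\]
\end{theorem}

Hedden and Raoux had earlier shown that $\tau(P_\beta(K))$ lies within $\frac12(p-1)$ of $p\tau(K)+\frac12w(\beta)$~\cite{HR23}. We reprove their bound for knots in $S^3$ along the way. The formula for $\varepsilon$ follows with little extra work.

\begin{theorem}[{\cite[Theorem 1.2]{Eld26}}]
\label{thm:epsilon}
In the same setting, $\varepsilon(P_\beta(K))$ equals $\varepsilon(K)$ if $\varepsilon(K)\neq0$, and equals $\varepsilon(P_\beta(U))$ if $\varepsilon(K)=0$.
\end{theorem}

Eldridge proves Theorem~\ref{thm:tau} by placing $P_\beta$ in a cobordism between two cable patterns. That reduction is brief. The difficulty lies in the two results it quotes: Hom's cabling formula, which is a special case of the theorem, and her result on companions with $\varepsilon=0$, which contains the second line of it. Both rest on the bordered pairing theorem, and the first also needs an extended calculation with bordered modules.

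Our proof removes these inputs and computes no Floer complex of a satellite. Apart from formal properties of the invariants and of cobordism maps, it uses one fact, a criterion for the map on $\HF$ induced by a knot trace to be nonzero. This criterion, recorded by Hayden, Mark, and Piccirillo~\cite{HMP21}, does not involve satellites and takes a few lines to read off from the integer surgery formula. The case $\varepsilon(K)=0$ follows by embedding one trace in another. When $\varepsilon(K)=1$, exchanging the order of two 2-handles gives the upper bound on $\tau(P_\beta(K))$, and the lower bound comes from applying the same inequality to a connected sum of copies of the mirror of $K$.

The closest precedent for this method is work of Roberts~\cite{Rob12}, who used trace maps and the reordering of handles to estimate $\tau$ of general satellites up to an error term. The reducible surgery on a cable was used by Wu to compute $\nu^+$ of sufficiently positive cables~\cite{Wu16}. Kim, Kim, and Kim gave a zero-surgery argument for satellites of $\nu^+$-equivalent knots~\cite{KKK19}, similar in spirit to our treatment of $\varepsilon(K)=0$. Passing from a braid to a cable by band moves is taken from~\cite{VC10,HR23,Eld26}. The cobordism from the closure of a power to a connected sum is familiar from the study of quasimorphisms on braid groups~\cite{Bra11}, \cite[Appendix A]{FH19}. Our contribution is the sharp inequality of Lemma~\ref{lem:cable} as a direct consequence of the trace criterion, and the observation that this criterion suffices for the whole theorem.

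\section{Knot traces}

All manifolds are smooth and oriented, and Floer homology has coefficients in $\F=\mathbb{Z}/2$. A bar denotes the mirror image, and $-K$ is the reverse of $\overline K$.

\subsection{Formal properties of \texorpdfstring{$\tau$ and $\varepsilon$}{tau and epsilon}}

The invariant $\tau$ is additive under connected sum, changes sign under mirroring, and satisfies $|\tau|\le g_4$~\cite{OS03b}. A sequence of $r$ oriented band moves between two knots traces out a connected cobordism of genus $r/2$, so it changes $2\tau$ by at most $r$.

The concordance invariant $\nu$ of~\cite{OS11} equals $\tau+1$ when $\varepsilon=-1$ and equals $\tau$ otherwise. We have $\varepsilon(\overline K)=-\varepsilon(K)$, and $\varepsilon(K)=0$ implies $\tau(K)=0$. These facts are in~\cite[Section 3]{Hom14}, which does not use bordered Floer homology. It is convenient to combine $\tau$ and $\varepsilon$ into the odd integer
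\begin{equation}
\label{eq:t}
  t(K)=1-2\nu(\overline K)=\begin{cases}
    2\tau(K)-1 & \text{if } \varepsilon(K)=1,\\
    2\tau(K)+1 & \text{otherwise.}
  \end{cases}
\end{equation}
Thus $t(K)=2\nu(K)-1$ if $\varepsilon(K)\neq0$, and $t(K)=1$ if $\varepsilon(K)=0$.

\subsection{Cobordism maps}

A cobordism $X$ with a spin$^c$ structure $\s$ induces a map $F_{X,\s}$ on $\HF$. We use three standard properties of these maps.

\begin{enumerate}
\item \textit{Composition}~\cite[Theorem 3.4]{OS06}. Suppose $X=X_1\cup_Y X_2$ and every class in $H_2(Y)$ has zero Poincar\'e dual in $H^2(X)$, as happens when $b_1(Y)=0$. Then $\s$ is determined by its restrictions to $X_1$ and $X_2$, and $F_{X,\s}=F_{X_2,\s}\circ F_{X_1,\s}$.
\item \textit{Duality}~\cite[Theorem 3.5]{OS06}. Turning a cobordism around replaces its map by the dual map.
\item \textit{Connected sum} (\cite[Proposition 4.4]{OS03a}; see \cite[Section 3]{Rob12} for $\HF$). Suppose a 2-handle is attached to $Z\cs L$ within the summand $L$. On $\HF(Z\cs L)\cong\HF(Z)\otimes\HF(L)$, its map is the identity tensored with the map of the same handle attached to $L$.
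\end{enumerate}
The cobordisms that we decompose are simply connected, so the choice of a path between basepoints plays no role.

The \textit{trace} $W_n(K)\colon S^3\to S^3_n(K)$ is obtained by attaching an $n$-framed 2-handle to $S^3\times[0,1]$ along $K$. For $c\equiv n \pmod 2$, let
\[
  F_{n,c}(K)\colon \HF(S^3)\to\HF(S^3_n(K))
\]
be its map in the spin$^c$ structure whose first Chern class takes the value $c$ on a chosen generator of $H_2(W_n(K))$.

\begin{theorem}[{\cite[Proposition 4.2]{HMP21}}]
\label{thm:trace}
The map $F_{n,c}(K)$ is nonzero if and only if $n+|c|<t(K)$.
\end{theorem}

The statement in~\cite{HMP21} is in terms of $\nu$ and $\varepsilon$. We recall the derivation, which also checks our translation.

\begin{proof}
Put $\nu=\nu(K)$ and $n+c=2s$. The integer surgery formula~\cite{OS08}, in the form given in~\cite[Section 4.1]{HMP21}, provides linear functionals $v_r,h_r\colon H_*(A_r)\to\F$ for $r\in\mathbb{Z}$. Here $v_r\ne0$ exactly when $r\ge\nu$, and $h_r\neq0$ exactly when $r\le-\nu$. Moreover, $v_r=h_r\neq0$ exactly when $r=\varepsilon(K)=0$~\cite[Lemma 4.1]{HMP21}. In the vector space with basis $\{b_r\}_{r\in\mathbb Z}$, let $I$ be the span of all the elements $v_r(x)b_r+h_r(x)b_{r+n}$. The formula says that $F_{n,c}(K)\ne0$ if and only if $b_s\notin I$.

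If $\varepsilon(K)\neq0$, then $I$ is spanned by the $b_r$ with $r\ge\nu$ or $r\le n-\nu$, so the condition is $n-\nu<s<\nu$. If $\varepsilon(K)=0$, then $I$ is spanned by $b_0+b_n$ and the $b_r$ with $r>0$ or $r<n$, so the condition is $n\le s\le0$. Since $n+|c|=2\max(s,n-s)$, in both cases the condition is $n+|c|<t(K)$.
\end{proof}

\subsection{Companions with \texorpdfstring{$\varepsilon=0$}{epsilon = 0}}

The first application of Theorem~\ref{thm:trace} recovers Hom's result, and holds for all patterns.

\begin{proposition}
\label{prop:zero}
If $\varepsilon(K)=0$ and $P$ is any pattern, then $J=P(K)\cs-P(U)$ satisfies $\tau(J)=\varepsilon(J)=0$.
\end{proposition}

\begin{proof}
Tie the knot $-P(U)$ into $P$ inside a small ball. This gives a pattern $Q$ such that $Q(K)=J$ and $Q(U)$ is slice. The knot $J$ lies in the attaching region of the 2-handle of $W_0(K)$. Because the framing is zero, it appears in the boundary of that 4-ball as $Q(U)$, up to mirroring. Hence $J$ bounds a disk in the handle.

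A neighborhood of the union of this disk with $S^3\times[0,1]$ is a copy of some $W_n(J)$ inside $W_0(K)$. The intersection form of $W_0(K)$ vanishes, so $n=0$. For the same reason, every closed surface has zero Poincar\'e dual in $H^2(W_0(K))=\operatorname{Hom}(H_2(W_0(K)),\mathbb Z)$. By the composition law, $F_{0,0}(K)$ factors through $F_{0,0}(J)$. The first map is nonzero since $t(K)=1$, so the second is nonzero and $t(J)\ge1$.

The same argument for $\overline P$ and $\overline K$ gives $t(\overline J)\ge1$. If $\varepsilon(J)$ were nonzero, \eqref{eq:t} would give $t(J)+t(\overline J)=0$. So $\varepsilon(J)=0$, and hence $\tau(J)=0$.
\end{proof}

\section{Braided patterns}

Both theorems are trivial for $p=1$, so assume $p\ge2$. Let $\lambda$ and $\mu$ be the Seifert longitude and the meridian on the boundary of a tubular neighborhood $V$ of $K$. The cable $K_{p,q}$ is the curve $p\lambda+q\mu$ on $\partial V$.

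\subsection{The \texorpdfstring{$\tau$}{tau} invariant of braided satellites}

The main step is an inequality for sufficiently negative cables.

\begin{lemma}
\label{lem:cable}
If $q=pN+1$ for an integer $N<\min(0,t(K))$, then
\[
  t(K_{p,q})\le p\,t(K)+(p-1)q.
\]
\end{lemma}

\begin{proof}
Write $C=K_{p,q}$. Form $X$ by attaching 2-handles to $S^3\times[0,1]$ along $C$ with framing $pq$ and along $K$ with framing $N$. The corresponding basis $x,y$ of $H_2(X)$ has $x^2=pq$, $x\cdot y=q$, and $y^2=N$. The orthogonal complement of $x$ is generated by $e=x-py$, and $e^2=p(pN-q)=-p$.

Consider the positive integers
\[
  a=p\,(t(K)-N),\qquad b=t(K)-N+1.
\]
Since $t(K)$ is odd, $a\equiv pq$ and $b\equiv N$ modulo 2. So there is a spin$^c$ structure $\s$ on $X$ whose first Chern class takes the values $a$ on $x$ and $b$ on $y$. Its value on $e$ is $a-pb=-p$. We compute $F_{X,\s}$ by attaching the handles in each order. Both intermediate 3-manifolds have $b_1=0$, so the composition law applies.

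If the handle along $K$ comes first, then $F_{X,\s}$ factors through $F_{N,b}(K)$. As $N+b>t(K)$, Theorem~\ref{thm:trace} gives $F_{X,\s}=0$.

If the handle along $C$ comes first, then $F_{X,\s}=G\circ F_{pq,a}(C)$, where $G$ is the map of the handle along $K$, defined on $\HF(S^3_{pq}(C),\s)$. We claim that $G$ is injective. The framing $pq$ is the one induced by $\partial V$, so surgery on $C$ compresses $\partial V$ to a sphere (see~\cite[Proposition 3.1]{Wu16}). Thus
\[
  S^3_{pq}(C)=Z\cs L,
\]
where $Z=S^3_{q/p}(K)$ and $L$ is the lens space obtained by Dehn filling $V$ along $C$. The knot $K$ is the core of $V\subset L$. The slope $\lambda+N\mu$ meets $C$ once, so $N$-surgery on $K$ turns $L$ into $S^3$, and the dual knot is the core of a Heegaard solid torus. Therefore the resulting cobordism $L\to S^3$ is a trace of the unknot, turned around.

The generator of the second homology of this trace is orthogonal to $x$ and has square $\pm|H_1(L)|=\pm p$, so it is $\pm e$. The map of $L\to S^3$ is therefore dual to $F_{-p,\pm p}(U)$, which is nonzero by Theorem~\ref{thm:trace}. Since $\HF(L,\s)\cong\F$, it is an isomorphism. The claim now follows from the connected sum property.

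We conclude that $F_{pq,a}(C)=0$, so $t(C)\le pq+a$. The left side is odd and the right side is even, so
\[
  t(C)\le pq+a-1=p\,t(K)+(p-1)q. \qedhere
\]
\end{proof}

Band moves transfer this inequality to an arbitrary braid.

\begin{proposition}
\label{prop:upper}
For every knot $K$ and every $p$-strand braid $\beta$ closing to a knot,
\[
  2\tau(P_\beta(K))\le p\,t(K)+w(\beta)+1.
\]
\end{proposition}

\begin{proof}
Take $q$ as in Lemma~\ref{lem:cable}, with $|q|$ at least the length of a word for $\beta$. Delete the positive letters of this word, and then insert negative letters until it becomes $(\sigma_1^{-1}\cdots\sigma_{p-1}^{-1})^{|q|}$. Each step is an oriented band move and lowers the writhe by one. So $w(\beta)-(p-1)q$ band moves take $P_\beta(K)$ to $K_{p,q}$, and
\[
  2\tau(P_\beta(K))\le 2\tau(K_{p,q})+w(\beta)-(p-1)q.
\]
Now use $2\tau(K_{p,q})\le t(K_{p,q})+1$ and Lemma~\ref{lem:cable}.
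\end{proof}

This is the upper bound we need when $\varepsilon(K)=1$. For other $K$ it is slightly weaker than the bound of Hedden and Raoux, but it improves to theirs when applied to a connected sum.

\begin{proposition}
\label{prop:power}
For $K$ and $\beta$ as above,
\[
  2\tau(P_\beta(K))\le 2p\,\tau(K)+w(\beta)+(p-1).
\]
\end{proposition}

\begin{proof}
Let $k=p+1$, so that $\beta^k$ also closes to a knot, and let $K'$ be the connected sum of $k$ copies of $K$. Cut $K$ open, take $p$ Seifert-framed parallel copies, and append $\beta$. This gives a tangle $T$ with closure $P_\beta(K)$. Braids slide along the parallel strands, so the closure of the stack $T^k$ is $P_{\beta^k}(K')$.

Between each two consecutive copies of $T$, band $p-1$ of the strands to their returning closure arcs, innermost first. A sphere at that level then meets the result in just two points. Hence $(k-1)(p-1)$ oriented band moves take $P_{\beta^k}(K')$ to the connected sum of $k$ copies of $P_\beta(K)$. By Proposition~\ref{prop:upper} and the inequality $t(K')\le 2k\tau(K)+1$,
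\begin{align*}
  2k\,\tau(P_\beta(K))
  &\le 2\tau(P_{\beta^k}(K'))+(k-1)(p-1)\\
  &\le p\,(2k\tau(K)+1)+k\,w(\beta)+1+(k-1)(p-1)\\
  &= k\,\bigl(2p\,\tau(K)+w(\beta)+(p-1)\bigr)+2.
\end{align*}
Divide by $k$. Since $2/k<1$ and the other terms are integers, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
The mirror of $P_\beta(K)$ is $P_{\overline\beta}(\overline K)$, and $w(\overline\beta)=-w(\beta)$. So Proposition~\ref{prop:power}, applied to $\overline\beta$ and $\overline K$, gives
\[
  2\tau(P_\beta(K))\ge 2p\,\tau(K)+w(\beta)-(p-1).
\]
If $\varepsilon(K)=1$, then $t(K)=2\tau(K)-1$, and Proposition~\ref{prop:upper} is the opposite inequality. This proves the case $\varepsilon(K)=1$, and mirroring gives the case $\varepsilon(K)=-1$. The case $\varepsilon(K)=0$ follows from Proposition~\ref{prop:zero} and the additivity of $\tau$.
\end{proof}

\subsection{The \texorpdfstring{$\varepsilon$}{epsilon} invariant of braided satellites}

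Here we use two more standard facts. First, $\nu\le g_4$~\cite[Section 2]{HW16}. Second, $\varepsilon(J\cs J')=\varepsilon(J')$ whenever $\varepsilon(J)$ is $0$ or equals $\varepsilon(J')$~\cite[Proposition 3.6]{Hom14}.

The second fact makes $\nu$ subadditive. Indeed, if neither summand has $\varepsilon=-1$, then $\nu=\tau$ on both summands and on their sum. Otherwise,
\[
  \nu(J\cs J')\le\tau(J)+\tau(J')+1\le\nu(J)+\nu(J').
\]
It follows that $\nu(J)-\nu(J')\le\nu(J\cs-J')\le g_4(J\cs-J')$. So $r$ oriented band moves change $t$, like $2\tau$, by at most $r$.

\begin{proof}[Proof of Theorem~\ref{thm:epsilon}]
Suppose $\varepsilon(K)=1$. The band moves in the proof of Proposition~\ref{prop:upper}, together with Lemma~\ref{lem:cable} and Theorem~\ref{thm:tau}, give
\[
  t(P_\beta(K))\le p\,t(K)+w(\beta)=2\tau(P_\beta(K))-1.
\]
By~\eqref{eq:t}, $\varepsilon(P_\beta(K))=1$. Mirroring gives the case $\varepsilon(K)=-1$. If $\varepsilon(K)=0$, then $P_\beta(K)$ is concordant to $J\cs P_\beta(U)$, where $\varepsilon(J)=0$ by Proposition~\ref{prop:zero}. Hence $\varepsilon(P_\beta(K))=\varepsilon(P_\beta(U))$.
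\end{proof}

\end{document}
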